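# Vortex wall-crossing from one-variable residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both wall-crossing formulas of Ohkawa and Yoshida for handsaw quiver varieties of type $A_1$, in all ranks and without their combinatorial conjecture. The partition functions satisfy first-order recurrences in the vortex number, and these recurrences make the formulas evident. The proof uses only telescoping products and the residues of two rational functions of one variable.

## 1. The theorem

Let $\{1,\dots,r\}=J_0\sqcup J_1$, $r_\nu=|J_\nu|$, $W_\nu=\mathbb C^{J_\nu}$ and $V=\mathbb C^n$. Either $J_0$ or $J_1$ may be empty. Consider triples
$$(B,\iota,\pi)\in \operatorname{End}V\times\operatorname{Hom}(W_0,V)\times\operatorname{Hom}(V,W_1).$$
A triple is *$+$stable* if $\ker\pi$ contains no nonzero $B$-invariant subspace. It is *$-$stable* if no proper $B$-invariant subspace contains $\operatorname{im}\iota$. The group $GL(V)$ acts freely on both stable loci. The quotients $M_\pm(n)$ have dimension $rn$ and carry a tautological bundle $\mathcal V$.

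A torus acts on $W_0\oplus W_1$ with weights $a_1,\dots,a_r$, and scales $B$ and $\pi$ with weight $\varepsilon$. Let $m_1,\dots,m_r,\theta$ be further equivariant parameters. Following [OY], put
$$Z^{\rm fund}_\pm=\sum_{n\ge0}p^n\int_{M_\pm(n)}\operatorname{Eu}\Big(\bigoplus_{f=1}^r\mathcal V\otimes e^{m_f-\varepsilon}\Big),\qquad Z^{\rm adj}_\pm=\sum_{n\ge0}p^n\int_{M_\pm(n)}\operatorname{Eu}(T\otimes e^{\theta}).$$
Here $T$ is the tangent bundle, and $\int\psi$ is by definition the sum of $\psi/\operatorname{Eu}(T)$ over the torus-fixed points.

**Theorem.** *Let $A=\sum_{\alpha=1}^r(a_\alpha+m_\alpha)/\varepsilon$. In $\mathbb Q(\varepsilon,a,m,\theta)[[p]]$,*
$$Z_+^{\rm fund}=\big(1+(-1)^{r_1}p\big)^{r_0-A}\,Z_-^{\rm fund},\tag{a}$$
$$Z_+^{\rm adj}=(1-p)^{(r_0-r_1)(\theta/\varepsilon+1)}\,Z_-^{\rm adj}.\tag{b}$$

This is [OY, Theorem 2.4], where (b) is conditional on a combinatorial conjecture. The explicit series of [OY, Theorem 2.2] are derived along the way, in §3.

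## 2. Earlier proofs, and what is new

Ohkawa and Yoshida use Mochizuki's enhanced master spaces. Ohkawa and Shiraishi [OS] treat the $K$-theoretic version. Both identities also have non-geometric proofs, and in particular (b) is known unconditionally.

Formula (a) is the rational limit of Kajihara's transformation [K], first proved with Macdonald polynomials. Kajihara and Noumi [KN] derive it from the Cauchy determinant by multiple principal specialization and continuation in the parameters. Rosengren [R] proves an elliptic extension by induction on the rank, starting from the $A_n$ Jackson summation. Proofs by $n$-fold contour integrals appear in [BPZ, GL, HYY, Y].

Formula (b) was proposed by Honda and Okuda [HO], and is treated by contour integrals in [GL, Appendix B.2] and [HYY, Y]. For $r_0=r_1$ it is the rational case of an identity of Langer, Schlosser and Warnaar [LSW, Corollary 4.3], reproved in [HLNR, (6.7)]. Those two proofs specialize another nontrivial multivariable identity.

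The most direct proof of (b) that I know is due to Belousov, Derkachov, Kharchev and Khoroshkin [BDKK]. It pairs off summands to cancel one family of poles in the parameters, matches the residues along a second family by induction, and then determines the remaining constant. It covers $r_0=r_1$; unequal ranks need a further limit.

**What is new** is the proof. It treats (a) and (b) by one method, in all ranks at once. It uses no determinant or summation theorem, no multiple integral, no analysis of poles in the parameters, and no specialization or limit. For (b) it gives a stronger statement, which I have not found in the literature: for a single explicit first-order difference operator $H$,
$$Z^{\rm adj}_\pm=(1-p)^{\pm(r_0-r_1)(\theta/\varepsilon+1)/2}\,(1-p)^{-H}\,1 .$$
Several of the earlier proofs also give $q$-analogues or elliptic analogues. I make no claim about those.

Some ingredients are familiar. The description of the fixed points is Nakajima's [N]. The operators below are variants of the Macdonald–Ruijsenaars and Noumi–Sano operators [M, NS], and (7) and (10) are first-order kernel identities of the kind in [M, VI.3]. Iterating a first-order operator in place of a multiple integral was suggested by [BC]. Proving a recurrence summand by summand is in the spirit of [WZ]. No result from these works is assumed.

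## 3. The fixed-point sums

Every fixed-point contribution is homogeneous of degree zero, so we set $\varepsilon=1$. Put
$$x_i=a_i\quad(i\in J_1),\qquad y_j=1-a_j\quad(j\in J_0).$$
For any vector $v$, write $|v|$ for the sum of its entries. We treat the two cases together by setting
$$\begin{aligned}
&\text{in case (a):}&&\phi(u)=1/u,&&P(u)=\textstyle\prod_{f=1}^r(u+m_f);\\
&\text{in case (b):}&&\phi(u)=(u+\theta)/u,&&P(u)=1.
\end{aligned}$$

For $k\in\mathbb Z_{\ge0}^{J_1}$ we always write $X=x+k$. Let $S_k$ be the union over $i\in J_1$ of the *strings* $\{x_i,x_i+1,\dots,X_i-1\}$. Define
$$g_X(z)=P(z)\prod_{l\in J_1}\phi(X_l-z)\prod_{j\in J_0}\phi(z+y_j),\qquad w_k(x,y)=\prod_{s\in S_k}g_X(s),\tag{1}$$
and put
$$Z_n=\sum_{|k|=n}w_k,\qquad Z=\sum_{n\ge0}Z_np^n .$$
A bar denotes the *mirror image* of an object, obtained by exchanging $(J_1,x)$ with $(J_0,y)$ and replacing $P(u)$ by $P(-u)$.

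**Lemma 1.** *In both cases, $Z_+=Z$ and $Z_-=\bar Z$.*

*Proof.* Write $q^u$ for the character of weight $u$. At a fixed point, $V$ is a torus module on which $\iota$ preserves weights, while $B$ and $\pi$ lower them by $1$. The quotient description gives
$$T=(q-1)V^*V+W_0^*V+qV^*W_1 .$$

On $M_+$, stability says that the covectors $\pi_iB^\ell$ ($i\in J_1$, $\ell\ge0$) span $V^*$. Their weights $-(a_i+\ell+1)$ are distinct, so the nonzero ones form a basis. These are the ones with $\ell<k_i$, for some $k$ with $|k|=n$. The weights force $\iota=0$. Thus $k$ determines the point, and every $k$ occurs.

We have $V=\sum_{s\in S_k}q^{s+1}$, so $W_1+(1-q^{-1})V=\sum_l q^{X_l}$. Hence
$$T=\sum_{s\in S_k}\Big(\sum_{l\in J_1}q^{X_l-s}+\sum_{j\in J_0}q^{s+y_j}\Big).$$
The bundle in $Z_+^{\rm fund}$ has weights $s+m_f$. So in both cases the point contributes $w_k$.

On $M_-$, the same argument with the vectors $B^\ell\iota_j$ gives fixed points indexed by $k\in\mathbb Z_{\ge0}^{J_0}$, with $V=\sum_{s\in\bar S_k}q^{1-s}$. Now $W_0^*+(q-1)V^*=\sum_lq^{y_l+k_l}$, so
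$$T=\sum_{s\in \bar S_k}\Big(\sum_{l\in J_0}q^{y_l+k_l-s}+\sum_{i\in J_1}q^{s+x_i}\Big).$$
The bundle in $Z_-^{\rm fund}$ has weights $m_f-s$. So the point contributes $\bar w_k$. ∎

**The explicit series.** Let $(u)_n=u(u+1)\cdots(u+n-1)$, $J_+=J_1$ and $J_-=J_0$. For $k\in\mathbb Z_{\ge0}^{J_\pm}$, multiplying the tangent weights along each string gives $\operatorname{Eu}(T\otimes e^\theta)=(-1)^{r|k|}N_k^\pm(\theta)$, where
$$N_k^\pm(\theta)=\prod_{\beta\in J_\pm}\Big[\prod_{\alpha\in J_\pm}\big(\pm(a_\alpha-a_\beta)-\theta-k_\beta\big)_{k_\alpha}\prod_{\alpha\in J_\mp}\big(\pm(a_\alpha-a_\beta)-\theta-k_\beta\big)_{k_\beta}\Big].$$
With $F_k^+=\prod_{\beta,f}(a_\beta+m_f)_{k_\beta}$ and $F_k^-=\prod_{\beta,f}(a_\beta+m_f-k_\beta)_{k_\beta}$, we get
$$Z_\pm^{\rm fund}=\sum_k(-1)^{r|k|}p^{|k|}\frac{F_k^\pm}{N_k^\pm(0)},\qquad Z_\pm^{\rm adj}=\sum_kp^{|k|}\frac{N_k^\pm(\theta)}{N_k^\pm(0)}.$$
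This is [OY, Theorem 2.2]. (The sign $(-1)^{r|k|}$ is printed there inside the product over $\beta$; it is to be taken once.) Below we use only the form (1).

## 4. Three cancellations

Operators act on $\mathbb Q(x,y,m,\theta)$, and coefficientwise on power series in $p$. Functions act by multiplication, and $O1$ means the operator $O$ applied to the constant function $1$. Let $\tau_i$ be the shift $x_i\mapsto x_i+1$, and $\bar\tau_j$ the shift $y_j\mapsto y_j+1$. Put
$$c_i=P(x_i)\prod_{l\in J_1\setminus i}\phi(x_l-x_i)\prod_{j\in J_0}\phi(x_i+y_j),\qquad
\bar c_j=P(-y_j)\prod_{l\in J_0\setminus j}\phi(y_l-y_j)\prod_{i\in J_1}\phi(x_i+y_j),$$
$$E_i=c_i\tau_i,\qquad \bar E_j=\bar c_j\bar\tau_j,\qquad G_k=w_k\prod_i\tau_i^{k_i},\qquad Q_n=\sum_{|k|=n}G_k .$$
Then
$$Q_0=1,\qquad Z_n=Q_n1,\qquad Q_n\,|x|=(|x|+n)\,Q_n,\qquad Q_n\,y_j=y_j\,Q_n.\tag{2}$$

The next lemma records what happens when we remove the bottom of a string, remove its top, or shift $y_j$. Here $e_i$ is a unit vector and $l$ runs over $J_1$.

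**Lemma 2.** *If $k_i>0$, then*
$$E_i\,G_{k-e_i}=b_i\,G_k,\qquad b_i=\frac{\prod_{l\ne i}\phi(x_l-x_i)}{\prod_l\phi(X_l-x_i)},\tag{3}$$
$$G_{k-e_i}\,E_i=t_i\,G_k,\qquad t_i=\frac{\prod_{l\ne i}\phi(X_i-X_l)}{\prod_l\phi(X_i-x_l)}.\tag{4}$$
*For all $k$ and $j$,*
$$\bar E_j\,G_k=G_k\,\bar E_j.\tag{5}$$

*Proof.* In each identity the two sides involve the same shift, so we compare coefficients.

(3) Passing from $w_k(x,y)$ to $w_{k-e_i}(x+e_i,y)$ leaves $X$ unchanged and deletes $x_i$ from $S_k$. So the coefficient on the left is $c_iw_k/g_X(x_i)=b_iw_k$.

(4) The coefficient on the left is $w_{k-e_i}(x,y)\,c_i(X-e_i,y)$. On dividing by $w_k$, everything cancels except the factors with $l=i$ in (1). This leaves
$$\prod_{s\in S_k\setminus\{X_i-1\}}\phi(X_i-1-s)\Big/\prod_{s\in S_k}\phi(X_i-s).$$
Along a string $l\neq i$ this telescopes to $\phi(X_i-X_l)/\phi(X_i-x_l)$. Along the string $i$ it telescopes to $1/\phi(X_i-x_i)$.

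(5) Telescoping along each string gives
$$\frac{w_k(x,y+e_j)}{w_k(x,y)}=\prod_{i\in J_1}\frac{\phi(X_i+y_j)}{\phi(x_i+y_j)}=\frac{\bar c_j(X,y)}{\bar c_j(x,y)}.\qquad∎$$

We need one more fact: *the sum of the finite residues of a rational function is the coefficient of $z^{-1}$ in its expansion at infinity.* We use it for the two functions
$$R_k(z)=\prod_{l\in J_1}\frac{\phi(x_l-z)}{\phi(X_l-z)}\qquad\text{and}\qquad g_x(z),$$
multiplied by a linear factor in case (b). All their poles are simple, since the parameters are indeterminates. The factors of $R_k$ with $k_l=0$ equal $1$, and sums involving $b_i$ or $t_i$ run over the $i$ with $k_i>0$.

## 5. Proof of (a)

Here $\phi(u)=1/u$. Put
$$D=\sum_iE_i,\qquad \eta=(-1)^{r_1},\qquad C=|m|+|x|-|y|=A-r_0.$$

**The residues of $R_k$.** The function
$$R_k(z)=\prod_l\frac{z-X_l}{z-x_l}=1-\frac{|k|}{z}+O(z^{-2})$$
has residue $-b_i$ at $x_i$. Hence $\sum_ib_i=|k|$. Summing (3) over $i$ and over $|k|=n+1$ gives $DQ_n=(n+1)Q_{n+1}$. This holds for any nonzero polynomial $P$, so its mirror image holds too. Therefore
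$$Q_n=D^n/n!,\qquad \bar Z=e^{p\bar D}1.\tag{6}$$

**The residues of $g_x$.** The function $g_x(z)=\eta\,(1+C/z+O(z^{-2}))$ has residue $-c_i$ at $x_i$ and residue $\bar c_j$ at $-y_j$. Hence
$$D1=\bar D1-\eta C.\tag{7}$$

**The recurrence.** By (6) and (7), and then (5) and (2),
$$(n+1)Z_{n+1}=Q_nD1=Q_n(\bar D-\eta C)1=\big(\bar D-\eta(C+n)\big)Z_n .$$
Equivalently, $(1+\eta p)\,\partial_pZ=(\bar D-\eta C)Z$.

Put $U=(1+\eta p)^CZ$. Each shift in $\bar D$ lowers $C$ by $1$, so
$$\partial_pU=(1+\eta p)^{C-1}\bar DZ=\bar DU .$$
Since $U$ has constant term $1$, we get $U=e^{p\bar D}1=\bar Z$. By Lemma 1, this is (a). ∎

## 6. Proof of (b)

Here $\phi(u)=(u+\theta)/u$. Put $\gamma=(\theta+1)/2$, $\delta=r_0-r_1$ and
$$K=\sum_i(x_i+\gamma)E_i,\qquad L=\sum_i(x_i-\gamma)E_i,\qquad \bar L=\sum_j(y_j-\gamma)\bar E_j .$$

**The residues of $R_k$.** We have
$$R_k(z)=\prod_l\Big(1+\frac{\theta k_l}{(z-x_l)(z-X_l-\theta)}\Big)=1+\frac{\theta|k|}{z^2}+O(z^{-3}).$$
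The residue at $x_i$ is $-\theta b_i$. The identity $\phi(u)\phi(-u-\theta)=1$ gives $R_k(z+\theta)=\prod_l\phi(z-X_l)/\phi(z-x_l)$, so the residue at $X_i+\theta$ is $\theta t_i$. Summing the residues of $(z-\gamma)R_k(z)$, and using $\theta-\gamma=\gamma-1$, we get
$$|k|=\sum_i(X_i-1+\gamma)\,t_i-\sum_i(x_i-\gamma)\,b_i.\tag{8}$$

Multiply (8) on the right by $G_k$ and sum over $|k|=n+1$. Since $G_{k-e_i}\,x_i=(X_i-1)\,G_{k-e_i}$, identities (3) and (4) give
$$(n+1)Q_{n+1}=Q_nK-LQ_n.\tag{9}$$

**The residues of $g_x$.** We have
$$g_x(z)=\prod_i\Big(1-\frac{\theta}{z-x_i}\Big)\prod_j\Big(1+\frac\theta{z+y_j}\Big)=1+\frac{\theta\delta}{z}-\frac{\theta\sigma}{z^2}+O(z^{-3}),$$
where
$$\sigma=|x|+|y|-\theta\left[\binom{r_0}2+\binom{r_1}2-r_0r_1\right].$$
The residues are $-\theta c_i$ at $x_i$ and $\theta\bar c_j$ at $-y_j$. Summing the residues of $(z+\gamma)g_x(z)$ gives
$$K1+\bar L1=\sigma-\gamma\delta.\tag{10}$$

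**The recurrence.** Put
$$H=\sigma-L-\bar L .$$
Apply (9) to $1$. By (10), and then (5) and (2),
$$(n+1)Z_{n+1}=Q_n(\sigma-\gamma\delta-\bar L)1-LZ_n=(H-\gamma\delta+n)\,Z_n .$$
Thus $Z_n=(H-\gamma\delta)_n\,1/n!$. The scalar $\gamma\delta$ commutes with $H$, so the binomial series gives
$$Z=(1-p)^{\gamma\delta}\,(1-p)^{-H}1,\qquad\text{where }(1-p)^{-H}=\sum_{n\ge0}\frac{(H)_n}{n!}p^n .$$

The operator $H$ is its own mirror image, while $\delta$ changes sign. Hence
$$\bar Z=(1-p)^{-\gamma\delta}\,(1-p)^{-H}1,$$
and $Z=(1-p)^{2\gamma\delta}\bar Z$. Since $2\gamma\delta=(r_0-r_1)(\theta+1)$, Lemma 1 gives (b). ∎
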